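\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assE}{Assumption E}
\newtheorem*{assZ}{Assumption Z}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\gn}[1]{\|#1\|_{(\gamma)}}

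\title{Vector ARMA processes, linear state space models and necessary and sufficient conditions for strong mixing and complete regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The i.i.d.\ noise distributions for which the solution of a stable linear state equation, in particular a vector autoregression, is mixing are determined. After degenerate directions have been removed, the process is strongly mixing if and only if some multi-step forecast error satisfies Cram\'er's condition. It is completely regular ($\beta$-mixing) if and only if some such error has a non-trivial absolutely continuous component. In both cases the rate is exponential if and only if the noise has a finite moment of some positive order. It follows that Cram\'er's condition on a non-degenerate noise is necessary and sufficient for all causal vector ARMA processes driven by it to be strongly mixing. An AR(1) process with Cantor distributed noise and a non-zero rational coefficient is shown to be exponentially strongly mixing, although all of its $\beta$-mixing coefficients equal one.
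\end{abstract}

\noindent\textit{Keywords:} complete regularity; Cram\'er's condition; entropy; singular noise; state space representation; strong mixing; vector ARMA process

\section{Introduction}

Strong mixing was introduced in \cite{Ros56} and, together with complete regularity, has become a standard hypothesis in the asymptotic theory of time series (see \cite{Bra} for a survey). It is a delicate property even for the autoregression
\begin{equation}\label{AR1}
Y_n=aY_{n-1}+\varepsilon_n,\qquad 0<|a|<1,
\end{equation}
with i.i.d.\ noise. The classical sufficient conditions for linear processes ask for a noise density with some smoothness \cite{Gor,PT,Wit}, and densities are still assumed in recent work such as \cite{Hei}. Markov chain methods need less. Athreya and Pantula \cite{AP1,AP2} work with an absolutely continuous component, which for \eqref{AR1} need only be present in some finite sum $\sum_{k<n}a^k\varepsilon_k$. Mokkadem \cite{Mok} proved exponential complete regularity of vector ARMA (VARMA) processes with absolutely continuous noise. In the other direction, Andrews \cite{And} showed that \eqref{AR1} is not strongly mixing for Bernoulli noise and $0<a\le 1/2$.

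Our starting point is the paper of Schlemm and Stelzer \cite{SS}. To prepare an estimation theory for multivariate continuous-time ARMA processes, they write the innovations of the sampled process as a VARMA process with i.i.d.\ noise. They then extend Mokkadem's theorem to noise with an absolutely continuous component. Their result is complete regularity, whereas the limit theorems they have in view require only strong mixing. This raises the question of how much continuity each of the two properties really requires.

The aim of this paper is to answer that question for all stable linear state equations. For \eqref{AR1}, with non-constant noise satisfying $\E\log^+|\varepsilon_0|<\infty$, the answer is
\begin{align*}
Y\text{ is strongly mixing}&\iff \limsup_{|t|\to\infty}\prod_{k<n}\bigl|\E\e^{\ii ta^k\varepsilon_0}\bigr|<1\text{ for some }n,\\
Y\text{ is completely regular}&\iff \text{the law of }\sum_{k<n}a^k\varepsilon_k\text{ is not singular for some }n.
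\end{align*}
The same criteria hold in every dimension. We also bound the mixing coefficients from above and below in terms of the tail of the stationary distribution. For an ergodic aperiodic Markov chain it was known that each of the two sequences of coefficients either tends to zero or stays at its maximal value (see \cite{Ber,Ros72} and \cite[Theorem 3.4]{Bra}), and the sufficiency of the second condition is essentially contained in the papers cited above. To our knowledge, the first equivalence and the necessity of the second condition are new, even for \eqref{AR1}.

The main difficulty is the sufficiency of Cram\'er's condition. All transition probabilities may be singular with respect to the stationary law, so the theory of Harris chains is not available. A direct $L^2$ estimate also fails, because the contraction can concentrate densities much faster than the noise damps high frequencies. We therefore split the noise variables into two interlaced halves. An entropy argument shows that the first half already prevents concentration at any exponential rate. The second half then flattens a density at an exponential rate, unless the density is already smooth. This leads to an inequality of Lasota--Yorke type \cite{LY}. The two-point splitting in Lemma \ref{liouville} is in the spirit of Mineka \cite{Min}. The link between entropy and asymptotic translation invariance comes from the theory of random walks on groups \cite{KV}, and the idea of collecting randomness from many scales from the study of self-similar measures \cite{Hoc}. No results of these four papers are used.

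Section \ref{sec2} recalls the mixing coefficients and the two continuity conditions. Section \ref{sec3} describes the models and removes their degenerate directions. The main results and their consequences for VARMA processes are stated in Section \ref{sec4}, and Section \ref{sec5} contains the proofs.

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, $\|A\|$ and $A^\T$ for the operator norm and the transpose of a matrix, and $\mathbb I$ for the identity matrix. Lebesgue measure is $\vol$, the norm of $L^p(\vol)$ is $\|\cdot\|_p$, and $T_vf=f(\cdot-v)$. The indicator of a set $E$ is $I_E$, the law of $U$ is $\Law(U)$, and $\hat\sigma(t)=\int\e^{\ii\langle t,x\rangle}\sigma(\dd x)$. We put $\dtv(\sigma,\nu)=\sup_E|\sigma(E)-\nu(E)|$. The positive constants $c$ and $C$ may change from line to line.

\section{Mixing coefficients and continuity conditions}\label{sec2}

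For random elements $U$ and $V$ let
\begin{align*}
\alpha(U,V)&=\sup_{E,F}|\Pb(U\in E,V\in F)-\Pb(U\in E)\Pb(V\in F)|,\\
\beta(U,V)&=\dtv\bigl(\Law(U,V),\Law(U)\otimes\Law(V)\bigr).
\end{align*}
Then $\alpha\le1/4$ and $2\alpha\le\beta\le1$. If $U',U,V,V'$ form a Markov chain in this order, then $\alpha(U',V')\le\alpha(U,V)$ and $\beta(U',V')\le\beta(U,V)$.

\begin{definition}
For a strictly stationary sequence $X$ and $n\ge1$, let $\alpha_X(n)$ and $\beta_X(n)$ be these coefficients for $U=(X_k)_{k\le0}$ and $V=(X_k)_{k\ge n}$. The sequence is \emph{strongly mixing} if $\alpha_X(n)\to0$, and \emph{completely regular} if $\beta_X(n)\to0$. The word \emph{exponentially} is added if the coefficients are $O(\e^{-cn})$.
\end{definition}

This is the terminology of \cite{SS}. Complete regularity in this sense is also called absolute regularity.

\begin{definition}
A probability measure $\sigma$ on a Euclidean space of positive dimension satisfies \emph{Cram\'er's condition} if $\limsup_{|t|\to\infty}|\hat\sigma(t)|<1$. It is \emph{non-singular} if its absolutely continuous component with respect to Lebesgue measure on that space is not zero.
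\end{definition}

Both properties are preserved by invertible affine maps and by convolution with any probability measure. A non-singular law satisfies Cram\'er's condition, by the Riemann--Lebesgue lemma. A purely atomic law does not, since its characteristic function is almost periodic. Hence no one-dimensional projection of a law satisfying Cram\'er's condition is purely atomic.

If $|\hat\sigma(s_j)|\to1$, then the function $\e^{\ii\langle s_j,\cdot\rangle}$ differs from a constant of modulus one by a term tending to zero in $L^2(\sigma)$. Consequently,
\begin{equation}\label{period}
|\hat\sigma(s_j)|\to1\quad\Longrightarrow\quad|\hat\sigma(t+ks_j)|\to|\hat\sigma(t)|\quad\text{for all }t\text{ and all }k\in\Z.
\end{equation}

\section{VARMA processes and state space models}\label{sec3}

Let $A$ be a real $N\times N$ matrix and $(Z_n)_{n\in\Z}$ an i.i.d.\ sequence in $\R^N$. We consider the \emph{state equation}
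\begin{equation}\label{state}
X_n=AX_{n-1}+Z_n,\qquad n\in\Z,
\end{equation}
and call $Y_n=\Gamma X_n$, for any matrix $\Gamma$, an \emph{output process}. The usual assumptions for causal stationarity are in force throughout the paper.

\begin{assE}
The eigenvalues of $A$ have modulus less than one.
\end{assE}
\begin{assZ}
The noise satisfies $\E\log^+|Z_0|<\infty$.
\end{assZ}

Under these assumptions, $X_n=\sum_{k\ge0}A^kZ_{n-k}$ converges almost surely and is the unique strictly stationary solution of \eqref{state}.

Let $(\varepsilon_n)$ be an i.i.d.\ sequence in $\R^m$ with $\E\log^+|\varepsilon_0|<\infty$. A \emph{causal VARMA process} driven by $\varepsilon$ is the stationary solution of
\begin{equation}\label{VARMA}
Y_n=\Phi_1Y_{n-1}+\dots+\Phi_pY_{n-p}+\Theta_0\varepsilon_n+\dots+\Theta_q\varepsilon_{n-q},
\end{equation}
where $\det(\mathbb I-\Phi_1z-\dots-\Phi_pz^p)\neq0$ for $|z|\le1$. The dimension of $Y$ may differ from $m$. The vector
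\begin{equation}\label{companion}
X_n=(Y_n,\dots,Y_{n-p+1},\varepsilon_n,\dots,\varepsilon_{n-q})
\end{equation}
solves a state equation with $Z_n=B\varepsilon_n$ for some matrix $B$. Its mixing coefficients lie between two fixed shifts of those of the pair $(Y,\varepsilon)$. For an autoregression, that is, for $q=0$, we omit $\varepsilon_n$ from \eqref{companion}. Then $\alpha_X(n+p-1)=\alpha_Y(n)$ and $\beta_X(n+p-1)=\beta_Y(n)$.

Directions that the noise does not reach, and directions that a power of $A$ annihilates, play no part in mixing. We remove them as follows.

\begin{definition}
Fix a point $z_0$ in the support of $Z_0$ and put $Z_n^\circ=A^N(Z_n-z_0)$. Let $\V$ be the smallest $A$-invariant linear subspace containing the support of $Z_0^\circ$. The \emph{reduced state process} is the $\V$-valued process
\[
X_n^\circ=A^N\bigl(X_n-(\mathbb I-A)^{-1}z_0\bigr)=\sum_{k\ge0}A^kZ_{n-k}^\circ .
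\]
Its stationary law and its \emph{$n$-step forecast error law} are
\[
\mu=\Law(X_0^\circ),\qquad\lambda_n=\Law(X_n^\circ-A^nX_0^\circ)=\Law\Bigl(\sum_{k=0}^{n-1}A^kZ_k^\circ\Bigr).
\]
Both are regarded as measures on the Euclidean space $\V$.
\end{definition}

Another choice of $z_0$ leaves $\V$ unchanged and translates $\mu$ and $\lambda_n$. If $\V=\R^N$, then $\lambda_n$ is an invertible affine image of $\Law(X_n-A^nX_0)$. If $\V=\{0\}$, then $X$ is a constant plus a finite moving average of $Z$, and its mixing coefficients vanish eventually.

\begin{proposition}\label{reduction}
Assume that $\V\neq\{0\}$.
\begin{enumerate}
\item[\textup{(i)}] The matrix $A$ maps $\V$ bijectively onto itself, and $\mu$ is not concentrated on an affine hyperplane of $\V$.
\item[\textup{(ii)}] For $n\ge1$, $\alpha_X(n+N)\le\alpha(X_0^\circ,X_n^\circ)\le\alpha_X(n)$. The same holds for $\beta$.
\item[\textup{(iii)}] The law $\mu$ satisfies Cram\'er's condition.
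\end{enumerate}
\end{proposition}

The proof is given in Section \ref{sec5}. Part (iii) holds for every noise. It is the laws $\lambda_n$, and not their limit $\mu$, that decide whether $X$ is mixing.

\section{Strong mixing and complete regularity of state space models}\label{sec4}

In the following three theorems, $X$ is the stationary solution of \eqref{state} under Assumptions E and Z, and $\V\ne\{0\}$.

\begin{theorem}\label{thmalpha}
The process $X$ is strongly mixing if and only if $\lambda_n$ satisfies Cram\'er's condition for some $n$. Otherwise, $\alpha_X(n)=1/4$ for all $n$.
\end{theorem}

\begin{theorem}\label{thmbeta}
The process $X$ is completely regular if and only if $\lambda_n$ is non-singular for some $n$. Otherwise, $\beta_X(n)=1$ for all $n$.
\end{theorem}

Once mixing holds, its speed is governed by the tail $\tau(x)=\Pb(|X_0^\circ|>x)$.

\begin{theorem}\label{thmrate}
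If $X$ is strongly mixing, then $\mu$ has a density in $L^{1+\kappa}(\V)$ for some $\kappa>0$, and there are constants $c,C>0$ such that
\begin{equation}\label{rate}
\tfrac12\tau(\e^{Cn})\le\alpha_X(n)\le C\bigl(\e^{-cn}+\tau(\e^{cn})\bigr),\qquad n\ge1.
\end{equation}
If $X$ is completely regular, then bounds of the same form hold for $\beta_X(n)$. In either case, the coefficients decay exponentially if and only if $\E|A^NZ_0|^s<\infty$ for some $s>0$.
\end{theorem}

Laws such as $\mu$ can be singular, and their absolute continuity can depend on arithmetic properties of $A$ \cite{Erd,Wat}. Theorem \ref{thmrate} shows that a singular stationary law excludes strong mixing. The converse fails, since Andrews' example with $a=1/2$ and symmetric Bernoulli noise has a uniform stationary law.

By Section \ref{sec3}, the three theorems give necessary and sufficient conditions for every causal vector autoregression. They do the same for every causal VARMA process taken jointly with its noise. For the VARMA process alone, we obtain the exact replacement for the density assumption as far as strong mixing is concerned.

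\begin{corollary}\label{universal}
Let $(\varepsilon_n)$ be i.i.d.\ with a law $\sigma$ on $\R^m$ that has a finite logarithmic moment and is not concentrated on an affine hyperplane. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] The law $\sigma$ satisfies Cram\'er's condition.
\item[\textup{(ii)}] Every causal VARMA process driven by $\varepsilon$ is strongly mixing.
\item[\textup{(iii)}] The process $Y_n=\frac12Y_{n-1}+\varepsilon_n$ is strongly mixing.
\end{enumerate}
If these conditions hold and $\E|\varepsilon_0|^s<\infty$ for some $s>0$, then all processes in \textup{(ii)} are exponentially strongly mixing.
\end{corollary}

\begin{proof}
Assume (i) and use the state vector \eqref{companion}. We may suppose that $\V\ne\{0\}$. For $t\in\V$,
\[
|\hat\lambda_N(t)|=\prod_{k=N}^{2N-1}\bigl|\hat\sigma\bigl((A^kB)^\T t\bigr)\bigr|.
\]
By the Cayley--Hamilton theorem, $\V$ is contained in the span of the columns of the matrices $A^kB$ in this product. Hence $\max_k|(A^kB)^\T t|$ is a norm on $\V$, and $\lambda_N$ satisfies Cram\'er's condition. Theorems \ref{thmalpha} and \ref{thmrate} give (ii) and the last assertion. Clearly (ii) implies (iii).

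For the process in (iii), $\V=\R^m$ and $|\hat\lambda_n(t)|=\prod_{k=m}^{m+n-1}|\hat\sigma(2^{-k}t)|$. If (i) fails, choose $s_j$ with $|s_j|\to\infty$ and $|\hat\sigma(s_j)|\to1$. By \eqref{period}, $|\hat\lambda_n(2^{m+n}s_j)|\to1$ for every $n$. Thus (iii) fails by Theorem \ref{thmalpha}.
\end{proof}

If $\sigma$ is non-singular, then so is $\lambda_N$, being the image of $\sigma^{\otimes N}$ under an affine map onto $\V$. Theorems \ref{thmbeta} and \ref{thmrate} therefore contain the extension of Mokkadem's theorem that is used in the proof of \cite[Theorem 4.3]{SS}. At the other extreme, Andrews' example extends to all discrete noise distributions and all output processes.

\begin{proposition}\label{discrete}
Assume that $Z_0$ is purely atomic and let $Y$ be an output process. Then either $Y$ is a constant plus a finite moving average of $Z$, or $\alpha_Y(n)=1/4$ and $\beta_Y(n)=1$ for all $n$.
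\end{proposition}

All three possible types of behaviour occur for continuous singular noise. Below, $(\omega_j)$ denotes a sequence of independent symmetric random signs.

\begin{example}\label{cantor}
Let $\varepsilon_0$ have the Cantor distribution, that is, the law of $\sum_{j\ge1}3^{-j}\omega_j$. This is the stationary law of an autoregression, so it satisfies Cram\'er's condition by Proposition \ref{reduction}(iii). Hence \eqref{AR1} is exponentially strongly mixing for every $a$.

Let $a=u/v\neq0$ with integers $u,v$. We argue as in \cite{Erd}. At $t=\pi v^n3^l$, $l\ge0$, the characteristic function of $\sum_{k<n}a^k\varepsilon_k$ has modulus
\[
\prod_{k<n}\prod_{j\ge1}|\cos(\pi u^kv^{n-k}3^{-j})|.
\]
This number is positive and does not depend on $l$, so the sum is not absolutely continuous. A convergent series of independent discrete variables has a law of pure type \cite{JW}. Thus every $\lambda_n$ is singular, and $\beta_Y(n)=1$ for all $n$.

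On the other hand, $\Law(\varepsilon_0,\varepsilon_1)$ gives mass at most $Cr^{\log4/\log3}$ to every disc of radius $r$, so it has finite $1$-energy. Almost all one-dimensional projections of a compactly supported planar measure of finite $1$-energy are absolutely continuous \cite[Theorem 9.7]{Mat}. Hence \eqref{AR1} is exponentially completely regular for Lebesgue-almost every $a$.

Finally, the continuous law of $\sum_{j\ge1}2^{-j^2}\omega_j$ violates Cram\'er's condition along $t=2\pi2^{l^2}$. With this noise and $a=1/2$, the process \eqref{AR1} is not strongly mixing.
\end{example}

For $q>0$, the necessity statements in Theorems \ref{thmalpha} and \ref{thmbeta} concern the pair $(Y,\varepsilon)$. They do not hold in general for $Y$ alone, because observation noise can hide a non-mixing state.

\begin{example}
Let $X_n=\frac12X_{n-1}+\omega_n$ and $Y_n=X_n+G_n$, where $(G_n)$ is an independent standard Gaussian i.i.d.\ sequence. Then $Y$ is of the form \eqref{VARMA} with $\varepsilon_n=(\omega_n,G_n)$. The pair $(Y,\varepsilon)$ is not strongly mixing, since $X$ is not. The past affects $(Y_k)_{k\ge n}$ only through the shift $(2^{-k}X_0)_{k\ge n}$. A shift changes the law of $(G_k)$ in total variation by at most its $\ell^2$ norm, so $\beta_Y(n)=O(2^{-n})$.
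\end{example}

\section{Proofs}\label{sec5}

When working with the reduced process, we identify $\V$ with $\R^d$ by an orthonormal basis and write $A$ also for the restriction of $A$ to $\V$. Then
\begin{equation}\label{factor}
\hat\mu(t)=\hat\lambda_k(t)\,\hat\mu\bigl((A^\T)^kt\bigr),\qquad t\in\R^d,\ k\ge1.
\end{equation}

\subsection{Proofs for Section \ref{sec3}}

\begin{proof}[Proof of Proposition \ref{reduction}]
(i) The matrix $A$ is injective on $A^N\R^N$, which contains $\V$. Suppose that $t\in\V$ and that $\langle t,X_0^\circ\rangle$ is constant. Then each of the independent summands $\langle t,A^kZ_{-k}^\circ\rangle$ is constant. It is zero, because $0$ lies in the support of $Z_0^\circ$. Thus $t$ is orthogonal to $\V$, and $t=0$.

(ii) The second inequality holds because $X_k^\circ$ is a function of $X_k$. The sequence $(X_k)_{k\ge n+N}$ is a function of $X_n^\circ$ and $(Z_j)_{j>n}$, while $X_n^\circ$ is a function of $X_0^\circ$ and $Z_1,\dots,Z_n$. Hence $(X_k)_{k\le0}$, $X_0^\circ$, $X_n^\circ$, $(X_k)_{k\ge n+N}$ form a Markov chain, which gives the first inequality.

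(iii) Let $D$ be the difference of two independent copies of $X_0^\circ$. For $|t|\le1/R$,
\[
1-|\hat\mu(t)|^2=\E(1-\cos\langle t,D\rangle)\ge\tfrac14\E\langle t,D\rangle^2I_{\{|D|\le R\}}.
\]
By (i), the quadratic form on the right is positive definite for large $R$. Fix such an $R$. If $|t|>1/R$, then the first term of the null sequence $((A^\T)^kt)_k$ with norm at most $1/R$ has norm at least $1/(R\|A^{-1}\|)$. By \eqref{factor}, $|\hat\mu(t)|$ is at most the maximum of $|\hat\mu|$ over the compact annulus with these two radii. This maximum is less than one.
\end{proof}

\subsection{Proofs for Section \ref{sec4}}

We begin with the failure of mixing. The variables $R$ and $R'$ in the following lemma are needed only for Proposition \ref{discrete}.

\begin{lemma}\label{nonmix}
Let $\V\ne\{0\}$ and $n\ge1$. Let $R,R'$ be $\V$-valued random variables, not necessarily independent of $X$, and put $\nu=\Law(A^nR)*\Law(R')$. If none of the laws $\nu*\lambda_m$, $m\ge1$, satisfies Cram\'er's condition, then
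\[
\alpha(X_0^\circ+R,X_n^\circ+R')=\tfrac14,\qquad\beta(X_0^\circ+R,X_n^\circ+R')=1.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{reduction}(iii), $\theta_0=\limsup_{|t|\to\infty}|\hat\mu(t)|<1$. Fix an integer $K\ge1$ and $\epsilon>0$. Call $t$ admissible if $|\hat\nu(t)\hat\lambda_n(t)|>1-\epsilon$, and put
\[
b=\inf_{t\text{ admissible}}\ \max_{1\le k\le K}|\hat\mu(kt)|.
\]
Let $t$ be admissible and $m\ge n$. Choose $s_j$ with $|s_j|\to\infty$ and $|\hat\nu(s_j)\hat\lambda_m(s_j)|\to1$. Since $|\hat\lambda_n|\ge|\hat\lambda_m|$, relation \eqref{period} shows that $t+s_j$ is admissible for large $j$. Together with \eqref{factor} and the invertibility of $A$, it also gives
\[
\limsup_{j\to\infty}|\hat\mu(k(t+s_j))|\le\theta_0|\hat\lambda_m(kt)|,\qquad1\le k\le K.
\]
Hence $b\le\theta_0\max_{k}|\hat\lambda_m(kt)|$. Letting $m\to\infty$ and taking the infimum over $t$, we get $b\le\theta_0b$. Thus $b=0$.

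As $K$ and $\epsilon$ were arbitrary, there is a sequence $(t_j)$ with $|\hat\nu(t_j)\hat\lambda_n(t_j)|\to1$ and $\hat\mu(kt_j)\to0$ for every $k\ge1$. By the second property, $\e^{\ii\langle t_j,X_n^\circ\rangle}$ converges in law to a variable $\zeta$ that is uniform on the unit circle. By the first, there are constants $c_j,c_j'$ of modulus one such that both components of
\[
\bigl(c_j\e^{\ii\langle t_j,A^n(X_0^\circ+R)\rangle},\ c_j'\e^{\ii\langle t_j,X_n^\circ+R'\rangle}\bigr)
\]
differ from $\e^{\ii\langle t_j,X_n^\circ\rangle}$ by terms tending to zero in probability. This pair therefore converges in law to $(\zeta,\zeta)$. A half circle now gives $\alpha=1/4$, and small neighbourhoods of the diagonal give $\beta=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{discrete}]
Let $Y_n=\Gamma X_n$. The subspace $\bigcap_{k\ge0}\ker\Gamma A^k$ is $A$-invariant. Passing to the quotient by it, we may assume that $x\mapsto(\Gamma x,\dots,\Gamma A^{N-1}x)$ is injective. If now $\V=\{0\}$, the first alternative holds.

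Otherwise, note that $Y_{n+k}-\Gamma A^kX_n$ is a linear function of $Z_{n+1},\dots,Z_{n+k}$. By injectivity, there is an affine map $F$ with values in $\V$ such that
\[
F(Y_n,\dots,Y_{n+N-1})=X_n^\circ+R_n,
\]
where $R_n$ is a linear function of $Z_{n+1},\dots,Z_{n+N-1}$. Lemma \ref{nonmix} applies with $R=R_0$ and $R'=R_n$, because all laws in its hypothesis are purely atomic. Thus $\alpha_Y(n-N+1)=1/4$ and $\beta_Y(n-N+1)=1$ for $n\ge N$.
\end{proof}

We turn to sufficiency. Up to and including Proposition \ref{decay} we work in the following setting, which will later be applied to a subsampled version of $X^\circ$. The matrix $A$ is an invertible $d\times d$ matrix with $\|A\|\le1/2$, and $Z_0,Z_1,\dots$ are i.i.d.\ with a law $\lambda$ on $\R^d$ that has a finite logarithmic moment. We put $\ell=-\log|\det A|$ and $S_n=\sum_{j=0}^{n-1}A^jZ_j$. The sequence $(S_n)$ converges almost surely, so it is tight.

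The transition operator $P$ acts on $L^1=L^1(\R^d)$ by
\begin{equation}\label{defP}
P^nf(x)=\e^{n\ell}\,\E f\bigl(A^{-n}(x-S_n)\bigr).
\end{equation}
It is a positive contraction, and $P^nT_v=T_{A^nv}P^n$. If $U$ has density $f$ and is independent of the noise, then $P^nf$ is the density of $S_n+A^nU$.

\begin{lemma}\label{liouville}
Assume that $\langle t,Z_0\rangle$ is not purely atomic for any $t\ne0$. Then $\|P^nf\|_1\to0$ for every $f\in L^1$ with $\int f=0$.
\end{lemma}

\begin{proof}
The set $\mathcal N=\{f\in L^1:\|P^nf\|_1\to0\}$ is a closed linear subspace. Let
\[
H=\{v\in\R^d: f-T_{A^kv}f\in\mathcal N\text{ for all }f\in L^1\text{ and all }k\ge0\}.
\]

\emph{Step 1: $H$ is a linear subspace and $AH=H$.} The set $H$ is a closed subgroup of $\R^d$, and $AH\subset H$. The identity $P(f-T_{A^{-1}v}f)=Pf-T_vPf$ gives $A^{-1}H\subset H$. The connected component of $0$ in $H$ is a linear subspace, is open in $H$, and is mapped onto itself by $A$. For $v\in H$ it contains $A^kv$ for large $k$, so it contains $v$.

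\emph{Step 2: a divergent series.} Let $B_0$ be the closed unit ball and $B_j=A^jB_0$, so that $2B_{j+1}\subset B_j$. For $z$ in the support of $\lambda$ put $m_j(z)=\lambda(z+B_j)$ and $q_j=m_j/m_{j-1}\in(0,1]$. We claim that
\begin{equation}\label{diverge}
\sum_{j\ge1}q_j(z)\bigl(1-q_{j+1}(z)\bigr)=\infty
\end{equation}
for $\lambda$-almost every $z$ that is not an atom.

Suppose that the series converges at $z$. Its terms are eventually less than $1/4$, and from then on $q_j\ge1/2$ implies $q_{j+1}\ge1/2$. So either $q_j\ge1/2$ for all large $j$, or $q_j<1/2$ for all large $j$. In the first case $\sum(1-q_j)<\infty$, hence $\lambda(\{z\})=\lim m_j(z)>0$. In the second case $q_j\to0$, hence $m_j(z)^{1/j}\to0$. This happens only on a $\lambda$-null set. Indeed, $B_j$ contains the ball of radius $\|A^{-1}\|^{-j}$ around $0$, and $\liminf_{r\to0}r^{-d}\lambda(z+rB_0)>0$ for $\lambda$-almost every $z$ by the differentiation theorem for Radon measures \cite[Theorem 2.12]{Mat}. The claim follows.

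\emph{Step 3: $H\ne\{0\}$.} On the support of $\lambda$ define
\[
\kappa_j(z,z')=\frac{I_{B_j\setminus B_{j+1}}(z-z')}{\max\{m_j(z),m_j(z')\}},\qquad\bar\kappa_j(z)=\int\kappa_j(z,z')\lambda(\dd z').
\]
If $z-z'\in B_j$, then $m_j(z')\le m_{j-1}(z)$. Hence $q_j(1-q_{j+1})\le\bar\kappa_j\le1$. Let $(Z_j',Z_j'')$, $j\ge1$, be independent pairs with laws
\[
\kappa_j(z,z')\lambda(\dd z)\lambda(\dd z')+(1-\bar\kappa_j(z))\lambda(\dd z)\delta_z(\dd z').
\]
Since $\kappa_j$ is symmetric, both marginals are $\lambda$. Put $\Delta_j=A^{-j}(Z_j''-Z_j')$. As $\lambda$ is not purely atomic, \eqref{diverge} gives $\sum_j\Pb(\Delta_j\in B_0\setminus B_1)=\infty$. The closure of $B_0\setminus B_1$ is compact and does not contain $0$. So there is a $v\neq0$ with $\sum_j\Pb(|\Delta_j-v|<\epsilon)=\infty$ for every $\epsilon>0$. By the Borel--Cantelli lemma, almost surely $|\Delta_j-v|<\epsilon$ for infinitely many $j$.

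We may realize the noise as $Z_j=Z_j'+\eta_j(Z_j''-Z_j')$, where the $\eta_j$ are independent, uniform on $\{0,1\}$, and independent of the pairs. Fix $k\ge0$ and $f\in L^1$, and let $\tilde f(x)=\e^{k\ell}f(A^{-k}x)$. A linear change of variables gives, for $n>k$,
\begin{equation}\label{blowup}
\|P^{n-k}(\tilde f-T_{A^kv}\tilde f)\|_1=\Bigl\|(f-T_vf)*\Law\Bigl(\sum_{j=k+1}^n(A^{-j}Z_j'+\eta_j\Delta_j)\Bigr)\Bigr\|_1 .
\end{equation}
Fix an integer $L$. With probability tending to one, there are $L$ indices $j\in(k,n]$ with $|\Delta_j-v|<\epsilon$. Condition on all pairs, and on all $\eta_j$ except those with the first $L$ such indices. The remaining random sum is within $L\epsilon$ of $v$ times a binomial variable with probabilities $b_L(i)=2^{-L}\binom Li$. Hence the upper limit of \eqref{blowup} as $n\to\infty$ is at most
\[
\|f\|_1\sum_{i\in\Z}|b_L(i)-b_L(i-1)|+2\sup_{|x|\le L\epsilon}\|f-T_xf\|_1 .
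\]
This tends to zero when first $\epsilon\to0$ and then $L\to\infty$. Since $\tilde f$ ranges over all of $L^1$, we conclude that $v\in H$.

\emph{Step 4: induction on $d$.} Let $\Pi$ be the orthogonal projection onto $H^\perp$, and let $\bar g\in L^1(H^\perp)$ be obtained from $g\in L^1$ by integrating along $H$. A bounded function that annihilates $\mathcal N$ is invariant under $H$, so it is almost everywhere a function of $\Pi x$. By the Hahn--Banach theorem,
\begin{equation}\label{HB}
\lim_{k\to\infty}\|P^kg\|_1\le\operatorname{dist}(g,\mathcal N)\le\|\bar g\|_1 .
\end{equation}
If $H=\R^d$, then $\bar f=\int f=0$ and we are done. This covers $d=1$. Otherwise, the map $\bar A=\Pi A|_{H^\perp}$ satisfies $\bar A\Pi=\Pi A$, and $(\bar A,\Pi Z_0)$ satisfies our hypotheses in a smaller dimension. If $\bar P$ is its transition operator, then $\overline{P^nf}=\bar P^n\bar f\to0$ by induction. Apply \eqref{HB} to $g=P^nf$ and let $n\to\infty$.
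\end{proof}

Lemma \ref{liouville} is not uniform in $f$, and uniformity is what strong mixing requires. For $M\ge1$, we call a probability density an \emph{$M$-block} if it is bounded by $M$ and vanishes outside a unit cube, that is, a translate of $[0,1]^d$. For such a density, \eqref{defP} gives $P^nf\le M\e^{n\ell}$. The next lemma removes the exponential factor at typical points.

\begin{lemma}\label{entropy}
Under the hypothesis of Lemma \ref{liouville} there is a sequence $r_n\to0$ with the following property. For every $M\ge1$, every $M$-block $f$, and $U$ with density $f$ independent of the noise,
\[
\E\log^+\frac{P^nf(S_n+A^nU)}{M}\le nr_n .
\]
\end{lemma}

\begin{proof}
Let $G$ and $G'$ be centred Gaussian vectors with covariance matrices $\mathbb I$ and $\mathbb I-AA^\T$, independent of each other and of everything else. Let $\varphi$ and $\varphi_A$ be the densities of $G$ and $AG$. Write $h$ for differential entropy and put $h_n=h(S_n+A^nG)$. All entropies below are finite, since the variables have bounded densities and finite logarithmic moments.

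The variable $V_n=S_n+A^n(AG+G')$ has the same law as $S_n+A^nG$. Adding an independent variable does not decrease entropy, so
\begin{equation}\label{increment}
h_{n+1}\ge h(S_n+A^{n+1}G)=h(V_n\mid G')=h_n-J_n,
\end{equation}
where $J_n$ is the mutual information of $G'$ and $V_n$. Let $\Lambda_n$ be the density of $\Law(G',V_n)$ with respect to $\Law(G')\otimes\Law(V_n)$, and let $\E_\otimes$ denote integration against this product. By Lemma \ref{liouville} and dominated convergence,
\[
\E_\otimes|\Lambda_n-1|=\E\|P^n(T_{G'}\varphi_A-\varphi)\|_1\to0 .
\]
Since $V_n$ arises from $V_0=AG+G'$ by independent randomization, $\Lambda_n$ is a conditional expectation of $\Lambda_0$ under the product measure. Jensen's inequality and a Gaussian integral give $\E_\otimes\Lambda_n^2\le\E_\otimes\Lambda_0^2=|\det A|^{-2}$. Using $x\log x-x+1\le C|x-1|^{3/2}$ for $x\ge0$, and the Cauchy--Schwarz inequality, we get
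\[
J_n=\E_\otimes\Lambda_n\log\Lambda_n\le C\bigl(\E_\otimes|\Lambda_n-1|\bigr)^{1/2}\bigl(\E_\otimes\Lambda_n^2\bigr)^{1/2}\to0 .
\]
By \eqref{increment}, the variable $\xi_n=\log P^n\varphi(S_n+A^nG)$ therefore satisfies $\E\xi_n=-h_n\le o(n)$.

To bound its negative part, let $\phi(x)=c(1+|x|)^{-d-1}$ be a probability density. From $\log^+(1/P^n\varphi)\le\phi/P^n\varphi+\log^+(1/\phi)$ and $|S_n|\le2\max_{j<n}|Z_j|$ we obtain
\[
\E\xi_n^-\le C+C\,\E\max_{j<n}\log(1+|Z_j|)=o(n).
\]
The last step holds because the variables $\log(1+|Z_j|)$ are integrable and identically distributed. Hence $\E\xi_n^+=o(n)$.

Finally, put $p_n(s)=\e^{n\ell}\,\Pb(|A^{-n}(s-S_n)|\le\sqrt d)$. For $u$ in the cube carrying $f$ and for any $y$, formula \eqref{defP} gives
\[
P^nf(s+A^nu)\le Mp_n(s),\qquad P^n\varphi(s+A^ny)\ge(2\pi)^{-d/2}\e^{-|y|^2-d}p_n(s).
\]
Thus $\log^+(P^nf(S_n+A^nU)/M)\le\xi_n^++|G|^2+C$, and the lemma follows.
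\end{proof}

From now until the end of the proof of Proposition \ref{decay}, we assume that $\lambda$ satisfies Cram\'er's condition. We fix $R_0>0$ and $\theta<1$ with $|\hat\lambda(t)|\le\theta$ for $|t|>R_0$. By Section \ref{sec2}, Lemma \ref{entropy} applies to both $(A,\lambda)$ and $(A^2,\lambda)$. We choose $(r_n)$ so that it serves for both.

For an $M$-block $f$, an integer $n\ge1$ and $\delta\in(0,1)$, we use the notation
\begin{equation}\label{gw}
g=P^{2n}f,\qquad w=\int_{\{g\le M\e^{-\delta n}\}}g,\qquad\Omega_n=\{t:|(A^\T)^{2n}t|\le R_0\}.
\end{equation}
Let $\psi$ be the orthogonal projection of $\sqrt g$ in $L^2$ onto the functions whose Fourier transforms vanish outside $\Omega_n$. The following lemma is the central step. It says that $g$ is either exponentially flatter than $f$ on a set of appreciable mass, or close to a smooth function.

\begin{lemma}\label{alternative}
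With $C_0=2/(1-\theta^2)$,
\[
\|\sqrt g-\psi\|_2^2\le C_0\bigl(w+\sqrt{2\delta}+\e^{-2\delta n}+r_n/\delta\bigr).
\]
\end{lemma}

\begin{proof}
Let $U$ have density $f$ and be independent of the noise. Split $V=S_{2n}+A^{2n}U$, which has density $g$, as
\[
V=W+\sum_{j=0}^{n-1}\zeta_j,\qquad W=\sum_{j=0}^{n-1}A^{2j}Z_{2j}+A^{2n}U,\qquad\zeta_j=A^{2j+1}Z_{2j+1}.
\]
Let $u$ be the density of $W$ and $\sigma_j=\Law(\zeta_j)$. Regard $\Pb$ as the joint law of $(\zeta_0,\dots,\zeta_{n-1},V)$, and let $\Qb$ be the product of its $n+1$ marginals. With respect to $\sigma_0\otimes\dots\otimes\sigma_{n-1}\otimes\vol$, these laws have the densities $u(v-\sum_jz_j)$ and $g(v)$.

Lemma \ref{entropy} for $A^2$ gives $\Pb(u(W)>M\e^{\delta n})\le r_n/\delta$, and by definition $\Pb(g(V)\le M\e^{-\delta n})=w$. Outside these two events the first density is at most $\e^{2\delta n}$ times the second. Therefore, for every event $E$,
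\begin{equation}\label{compare}
\Pb(E)\le\e^{2\delta n}\Qb(E)+w+r_n/\delta .
\end{equation}

Let $d_j=\dtv(\Law(\zeta_j,V),\sigma_j\otimes\Law(V))$. Choose a set $E_j$ on which the first of these measures exceeds the second by $d_j$, and put
\[
\Xi=\frac1n\sum_{j=0}^{n-1}\Bigl(I_{E_j}(\zeta_j,V)-\int I_{E_j}(z,V)\sigma_j(\dd z)\Bigr).
\]
Then $\Xi\le1$, and the mean of $\Xi$ under $\Pb$ is the average of the $d_j$. Under $\Qb$ and given $V$, the $n$ summands are independent and centred, and each ranges over an interval of length one. Hoeffding's inequality \cite{Hoe} gives $\Qb(\Xi>\sqrt{2\delta})\le\e^{-4\delta n}$. By \eqref{compare}, there is thus an index $j$ with
\begin{equation}\label{goodj}
d_j\le\sqrt{2\delta}+\Pb(\Xi>\sqrt{2\delta})\le\sqrt{2\delta}+\e^{-2\delta n}+w+r_n/\delta .
\end{equation}

Let $g_j$ be the density of $V-\zeta_j$, a variable independent of $\zeta_j$. Then
\begin{align*}
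1-d_j&=\iint\min\{g_j(x),g(x+z)\}\,\sigma_j(\dd z)\,\dd x\\
&\le\int\sqrt{g_j(x)}\int\sqrt{g(x+z)}\,\sigma_j(\dd z)\,\dd x\le\Bigl\|\int\sqrt{g(\cdot+z)}\,\sigma_j(\dd z)\Bigr\|_2 .
\end{align*}
For $t\notin\Omega_n$ we have $|(A^\T)^{2j+1}t|\ge|(A^\T)^{2n}t|>R_0$, so $|\hat\sigma_j(t)|\le\theta$. Plancherel's theorem now yields
\[
(1-d_j)^2\le\|\psi\|_2^2+\theta^2\|\sqrt g-\psi\|_2^2=1-(1-\theta^2)\|\sqrt g-\psi\|_2^2 .
\]
Thus $\|\sqrt g-\psi\|_2^2\le C_0d_j$, and \eqref{goodj} completes the proof.
\end{proof}

To iterate this estimate we introduce a norm. For $\gamma\in(0,1)$ and $f\in L^1$, let $\gn f\in[0,\infty]$ be the infimum of $\sum_ic_iM_i^\gamma$ over all countable representations $|f|=\sum_ic_if_i$, where $c_i\ge0$ and $f_i$ is an $M_i$-block. In every such representation $\sum_ic_i=\|f\|_1$.

A non-negative function of mass $a\in(0,1]$ lying below an $M$-block is $a$ times an $(M/a)$-block, and $a(M/a)^\gamma\le M^\gamma$. Hence $\gn f$ is monotone in $|f|$. It is also homogeneous and countably subadditive. Moreover,
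\begin{equation}\label{embed}
\|f\|_1\le\gn f,\qquad\|f\|_{1/(1-\gamma)}\le\gn f,
\end{equation}
because for an $M$-block both left-hand sides are at most $M^\gamma$. If $f$ vanishes outside a union of $k$ unit cubes, then splitting $f$ into $k$ pieces and applying H\"older's inequality to their masses gives
\begin{equation}\label{cubes}
\gn f\le(k\|f\|_\infty)^\gamma\|f\|_1^{1-\gamma}.
\end{equation}

\begin{lemma}\label{LYlemma}
There are $\gamma\in(0,1)$, a power $Q=P^{2n}$ and a constant $C_1>0$ such that
\[
\gn{Q^kf}\le(1-\gamma)^k\gn f+C_1\|f\|_1,\qquad f\in L^1,\ k\ge1.
\]
\end{lemma}

\begin{proof}
Let $f$ first be an $M$-block, with the notation \eqref{gw}. Each requirement below that $n$ be large is independent of $f$, $M$ and $\gamma$.

Fix $\eta,\delta\in(0,1/2)$ with $C_0(\eta+\sqrt{2\delta})<1/16$. We claim that for large $n$,
\begin{equation}\label{wlarge}
w\ge\eta\qquad\text{whenever }M\ge M_0:=16\vol(\Omega_n)\e^{\delta n}.
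\end{equation}
Suppose that $w<\eta$. Then $\|\sqrt g-\psi\|_2\le1/4$ by Lemma \ref{alternative}. Fourier inversion gives $\|\psi\|_\infty\le\vol(\Omega_n)^{1/2}$, and the set $F=\{g>M\e^{-\delta n}\}$ has volume at most $\e^{\delta n}/M$. Hence
\[
\sqrt{1-w}=\|I_F\sqrt g\|_2\le\tfrac14+\|I_F\psi\|_2\le\tfrac12 .
\]
This contradicts $w<1/2$ and proves \eqref{wlarge}.

For a Borel set $D$, let $g_D\le g$ be the sub-probability density of $S_{2n}+A^{2n}U$ on the event $\{S_{2n}\in D\}$. Then $g_D\le M\e^{2n\ell}\Pb(S_{2n}\in D)$. If $D$ lies in a unit cube, then $g_D$ vanishes outside $k_0$ unit cubes, where $k_0$ depends only on $d$. By \eqref{cubes} and summation over cubes, every Borel set $D$ satisfies
\begin{equation}\label{far}
\gn{g_D}\le\Pb(S_{2n}\in D)\,(k_0M\e^{2n\ell})^\gamma .
\end{equation}

Choose $\epsilon>0$ so small that $-(\eta-\epsilon)\delta+\epsilon+4\ell\epsilon\le-\eta\delta/2$. Choose a bounded set $D$ with $\Pb(S_m\notin D)\le\epsilon$ for all $m$. Then $g_D$ vanishes outside $k_1\ge k_0$ unit cubes, where $k_1$ does not depend on $n$ or $f$. Split $g$ into the four functions
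\[
g_DI_{\{g\le M\e^{-\delta n}\}},\qquad g_DI_{\{M\e^{-\delta n}<g\le M\e^{\epsilon n}\}},\qquad g_DI_{\{g>M\e^{\epsilon n}\}},\qquad g_{D^c},
\]
with masses $a_1,\dots,a_4$, and let $(b_1,\dots,b_4)=(-\delta,\epsilon,2\ell,2\ell)$. For large $n$ and $M\ge M_0$ we have $a_1\ge\eta-\epsilon$ by \eqref{wlarge}, $a_3\le2r_{2n}/\epsilon\le\epsilon$ by Lemma \ref{entropy}, and $a_4\le\epsilon$. Thus $\sum_ia_ib_i\le-\eta\delta/2$. By \eqref{cubes} and \eqref{far},
\[
\gn g\le M^\gamma\Psi(\gamma),\qquad\Psi(\gamma)=\sum_{i:\,a_i>0}a_i\Bigl(\frac{k_1\e^{nb_i}}{a_i}\Bigr)^\gamma .
\]
Here $\Psi(0)=1$ and $\Psi'(0)\le\log(4k_1)-n\eta\delta/2$. Fix $n$ so large that, in addition, this bound is at most $-2$. With $n$ fixed, $\Psi''$ is bounded on $[0,1/2]$ uniformly in the $a_i$, because $\sqrt a\,\log^2a$ is bounded on $(0,1]$. Hence there is a $\gamma\in(0,1/2)$, independent of $f$ and $M$, with $\Psi(\gamma)\le1-\gamma$.

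For $M<M_0$ we use \eqref{far} with $D=\R^d$. Altogether, $\gn{Qf}\le(1-\gamma)M^\gamma+C$ for every $M$-block $f$. For general $f$ we have $|Qf|\le Q|f|$. Summing over a representation of $|f|$ and taking the infimum gives $\gn{Qf}\le(1-\gamma)\gn f+C\|f\|_1$. Iteration proves the lemma with $C_1=C/\gamma$.
\end{proof}

We fix this $\gamma$. Let $\|f\|_*\in[0,\infty]$ be the supremum of $|\int f\chi|$ over all bounded functions $\chi$ with Lipschitz constant at most one. It can be finite only if $\int f=0$. Since $x\mapsto\E\chi(Ax+Z_0)$ has Lipschitz constant at most $1/2$, we have $\|Pf\|_*\le\frac12\|f\|_*$.

\begin{proposition}\label{decay}
There are constants $c,C>0$ such that
\[
\|P^nf\|_1\le C\e^{-cn}\bigl(\gn f+\|f\|_*\bigr),\qquad f\in L^1,\ n\ge0.
\]
\end{proposition}

\begin{proof}
We first show that for every $\epsilon\in(0,1)$ there are $m_\epsilon$ and $C_\epsilon$ such that
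\begin{equation}\label{smooth}
\|P^mf\|_1\le2\epsilon\gn f+C_\epsilon\|f\|_*,\qquad f\in L^1,\ m\ge m_\epsilon .
\end{equation}
Let $f$ be an $M$-block with $M^\gamma\le2/\epsilon$, and use the notation \eqref{gw}. For every bounded set $D$,
\[
w\le\Pb(S_{2n}\notin D)+C_DM\e^{-\delta n},
\]
where $C_D$ bounds the volume of the support of $g_D$ uniformly in $n$ and $f$. By tightness, $w\to0$ as $n\to\infty$ for fixed $\delta$, uniformly over these blocks. In Lemma \ref{alternative} we choose first $\delta$ small and then $n$ large, and obtain $\|\sqrt g-\psi\|_2\le\epsilon/8$ for all of them.

By the definition of $\Omega_n$, $\|\psi-T_{A^{2n}v}\psi\|_2\le R_0|v|$. For $|v|\le\epsilon/(4R_0)$, the Cauchy--Schwarz inequality therefore gives
\[
\|P^{2n}(f-T_vf)\|_1=\|g-T_{A^{2n}v}g\|_1\le2\|\sqrt g-T_{A^{2n}v}\sqrt g\|_2\le\epsilon .
\]
Let $K$ be a smooth probability density supported in this ball of vectors $v$. Then $\|P^{2n}(f-f*K)\|_1\le\epsilon M^\gamma$. This inequality is trivial if $M^\gamma>2/\epsilon$, so it holds for all blocks. Summing over representations of the positive and negative parts, we get $\|P^{2n}(f-f*K)\|_1\le2\epsilon\gn f$ for all $f\in L^1$. By duality, $\|f*K\|_1\le\|\nabla K\|_1\|f\|_*$. As $P$ is a contraction, \eqref{smooth} follows with $m_\epsilon=2n$.

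By Lemma \ref{LYlemma} and \eqref{embed}, $\gn{Q^kf}\le(1+C_1)\gn f$. A second application of that lemma gives
\[
\gn{Q^{2k}f}\le(1-\gamma)^k(1+C_1)\gn f+C_1\|Q^kf\|_1 .
\]
By \eqref{smooth}, we can fix $k$ and $C_2>0$ such that the right-hand side is at most $\frac12\gn f+C_2\|f\|_*$. Also $\|Q^{2k}f\|_*\le\frac14\|f\|_*$. Hence each application of $Q^{2k}$ at least halves the quantity $\gn f+4C_2\|f\|_*$. This quantity dominates $\|f\|_1$, and $\|P^nf\|_1$ is non-increasing in $n$. The proposition follows.
\end{proof}

We now return to the setting of Section \ref{sec4}.

\begin{proof}[Proof of Theorem \ref{thmalpha}]
If no $\lambda_n$ satisfies Cram\'er's condition, then Lemma \ref{nonmix} with $R=R'=0$ and Proposition \ref{reduction}(ii) give $\alpha_X(n)=1/4$ and $\beta_X(n)=1$ for all $n$.

Otherwise, $\lambda_r$ satisfies Cram\'er's condition for all large $r$. Choose $r$ so that also $\|A^r\|\le1/2$. The chain $(X_{rn}^\circ)_n$ is an autoregression with the invertible matrix $A^r$ and the noise law $\lambda_r$. The preceding results thus apply to its transition operator $P$.

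By Lemma \ref{LYlemma} and \eqref{embed}, the densities $Q^kI_{[0,1]^d}$ are bounded in $L^{1+\kappa}$, where $\kappa=\gamma/(1-\gamma)$. The corresponding laws converge weakly to $\mu$. Hence $\mu$ has a density $\varrho\in L^{1+\kappa}$.

For large $R\ge1$ let $D=\{x:|x|\le R,\ \varrho(x)\le R\}$, so that $\mu(D^c)\le\tau(R)+CR^{-\kappa}$. Given a Borel set $E$, put $a=\mu(E\cap D)/\mu(D)$ and $f=(I_E-a)I_D\varrho$. Then $|a-\mu(E)|\le\mu(D^c)$, whence
\[
\|(I_E-\mu(E))\varrho-f\|_1\le2\mu(D^c).
\]
Since $\int f=0$, we have $\|f\|_*\le R$. By \eqref{cubes}, $\gn f\le CR^{d+1}$. For every Borel set $F$,
\[
\Pb(X_0^\circ\in E,X_{rn}^\circ\in F)-\mu(E)\mu(F)=\int_FP^n\bigl((I_E-\mu(E))\varrho\bigr).
\]
Proposition \ref{decay} therefore gives
\[
\alpha(X_0^\circ,X_{rn}^\circ)\le2\tau(R)+CR^{-\kappa}+C\e^{-cn}R^{d+1}.
\]
Take $R=\e^{cn/(2d+2)}$. Proposition \ref{reduction}(ii) and the monotonicity of $\alpha_X$ then give the upper bound in \eqref{rate}, with new constants. In particular, $X$ is strongly mixing.
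\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbeta}]
Suppose that every $\lambda_n$ is singular. If none of them satisfies Cram\'er's condition, we have already seen that $\beta_X(n)=1$ for all $n$. Otherwise $\mu$ is absolutely continuous, by the preceding proof. Let $E$ be a Lebesgue null set carrying $\lambda_n$. The set $\{(x,y):y-A^nx\in E\}$ has measure one under $\Law(X_0^\circ,X_n^\circ)$ and measure zero under $\mu\otimes\mu$. So again $\beta_X(n)=1$.

Conversely, suppose that $\lambda_r$ is non-singular. We may increase $r$ so that $\|A^r\|\le1/2$, and define $P$ as before. Write $\lambda_r=\eta f_0\vol+(1-\eta)\lambda'$, where $\eta\in(0,1)$, $f_0$ is an $M$-block and $\lambda'$ is a probability measure. Run two copies of the chain $(X_{rn}^\circ)_n$ from $x$ and $x'$ with the same noise, and let $j$ be the first step at which the noise is drawn from $f_0$.

Given $j$ and the earlier noise, the two densities at step $j$ are translates of $f_0$ by vectors at distance at most $|x-x'|$. Their difference $f$ satisfies $\gn f\le2M^\gamma$ and $\|f\|_*\le|x-x'|$. We have $j\le n$ with probability $1-(1-\eta)^n$. By Proposition \ref{decay}, the total variation distance between the two laws at step $2n$ is thus at most $(1-\eta)^n+C\e^{-cn}(1+|x-x'|)$. Integrating against $\mu\otimes\mu$, and using the bound one when $|x|$ or $|x'|$ exceeds $R$, we obtain
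\[
\beta(X_0^\circ,X_{2rn}^\circ)\le2\tau(R)+(1-\eta)^n+C\e^{-cn}(1+2R).
\]
With $R=\e^{cn/2}$ and Proposition \ref{reduction}(ii), this gives the upper bound in \eqref{rate} for $\beta_X$. In particular, $X$ is completely regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrate}]
The density and both upper bounds were obtained in the two preceding proofs. For the lower bound, use tightness to choose $R$ such that $\mu$ and all $\lambda_n$ give mass at most $1/4$ to $\{|x|>R\}$. Let $E=\{|A^nX_0^\circ|>2R\}$ and $F=\{|X_n^\circ|>R\}$. The variable $X_n^\circ-A^nX_0^\circ$ is independent of $X_0^\circ$, so $\Pb(E\cap F)\ge\frac34\Pb(E)$, while $\Pb(F)\le\frac14$. Therefore
\[
\beta_X(n)\ge\alpha_X(n)\ge\tfrac12\Pb(E)\ge\tfrac12\tau(2R\|A^{-1}\|^n),
\]
where $A^{-1}$ is the inverse on $\V$. This proves the lower bound.

By \eqref{rate}, exponential decay is equivalent to $\tau(x)=O(x^{-s})$ for some $s>0$. This holds if and only if $X_0^\circ$ has a finite moment of some positive order. For $0<s\le1$,
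\[
\E|X_0^\circ|^s\le\sum_{k\ge0}\|A^k\|^s\,\E|Z_0^\circ|^s,\qquad\E|Z_0^\circ|^s\le(1+\|A\|^s)\,\E|X_0^\circ|^s .
\]
Since $Z_0^\circ$ and $A^NZ_0$ differ by a constant, the last assertion follows.
\end{proof}

\end{document}
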